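\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Sums of $SL(3,\Z)$ Kloosterman sums]
{A short proof of cancellation in sums of $SL(3,\Z)$ Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Buttcane's bound for smooth sums of the long-element
$SL(3,\Z)$ Kloosterman sum. Sobolev's inequality turns such a sum into finitely
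many matrix coefficients of convolution operators between fixed Poincar\'e
series, and the Kim--Sarnak bound reduces the norms of these operators to one
elementary integral. The proof needs no Whittaker or Bessel functions, no
inversion formula, no Weyl law and no bound for individual Kloosterman sums.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Write $e(t)=e^{2\pi i t}$. For fixed non-zero $m$ and $n$, Weil's bound for the
Kloosterman sum
\[ S(m,n,c)=\sum_{x\bar x\equiv 1\ (\mathrm{mod}\ c)}
   e\left(\frac{mx+n\bar x}{c}\right) \]
gives $\sum_{c\le T}S(m,n,c)/c\ll T^{1/2+\epsilon}$. Linnik \cite{Linnik}
predicted that the changes of sign reduce this to $T^\epsilon$, and Kuznetsov
\cite{Kuz} reached $T^{1/6+\epsilon}$ by relating the sum to the spectrum of
$SL(2,\Z)$.

Bump, Friedberg and Goldfeld \cite{BFG} worked out the analogous sums for
$SL(3,\Z)$. The one attached to the long Weyl element, $S_{w_l}(\psi_m,\psi_n,c)$,
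depends on two moduli $c=(c_1,c_2)$ and on characters indexed by $m,n\in\Z^2$,
which we always take to be non-degenerate: $m_1m_2n_1n_2\ne0$. We recall its
definition in \eqref{eq:Kloosterman}; for coprime moduli it equals
$S(m_1c_2,n_2,c_1)\,S(m_2c_1,n_1,c_2)$. Stevens \cite{Stevens} proved the
analogue of Weil's bound, and Buttcane \cite{Bu} showed that there is further
cancellation when the moduli vary.

\begin{thm}[Buttcane]
\label{thm:Buttcane}
If $f:(\R^+)^2\to\C$ is compactly supported and eight times differentiable in
each variable, then for large $X$ and $Y$,
\begin{multline*}
 \sum_{v\in\{\pm1\}^2}\sum_{c_1,c_2\ge1}
 \frac{S_{w_l}(\psi_m,\psi_{vn},c)}{c_1c_2}\,
 f\left(X\frac{\pi c_2|m_1n_2|}{c_1^2},Y\frac{\pi c_1|m_2n_1|}{c_2^2}\right)\\
 \ll_{f,m,n,\epsilon}(XY)^\epsilon\left((XY)^{5/14}+X^{1/2}+Y^{1/2}\right).
\end{multline*}
\end{thm}

Stevens' bound alone gives $(XY)^{1/2+\epsilon}$. Our purpose is to give a
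simple proof of Theorem~\ref{thm:Buttcane}, in the following stronger form.

\begin{thm}
\label{thm:Main}
Let $f\in C_c^6((\R^+)^2)$. For all $X,Y\ge1$,
\begin{equation}
\label{eq:Main}
 \sum_{c_1,c_2\ge1}\frac{S_{w_l}(\psi_m,\psi_n,c)}{c_1c_2}\,
 f\left(\frac{Xc_2}{c_1^2},\frac{Yc_1}{c_2^2}\right)\ll_{f,m,n}(XY)^{5/14}.
\end{equation}
\end{thm}

The exponent is the Kim--Sarnak bound towards the Ramanujan--Selberg conjecture
for $GL(3)$. The proof applies unchanged to any admissible positive exponent,
so the conjecture would give $(XY)^\epsilon$.

The proof in \cite{Bu} starts from Li's Kuznetsov formula
\cite[Chapter 11]{Goldfeld}, writes its weight functions as multiple
Mellin--Barnes integrals, and inverts the long-element transform to first
order. Buttcane later found an exact inversion, first for one choice of signs
\cite{BuI} and then for all of them \cite{BuII}. For smooth $f$, the bound
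\eqref{eq:Main} follows from his theorem on smooth sums and the remark after it
\cite[\S3.3]{BuII}, so it is the proof, and not the estimate, that we offer as
new. The argument of \cite{BuII} rests on Wallach's Whittaker expansion, on
estimates for the Whittaker and Bessel functions of every weight, and on
weighted Weyl laws. It also yields more than we prove here, namely an exact
spectral formula and bounds when one of $X$, $Y$ is small.

For an upper bound there is no need to compute the contribution of any
individual automorphic form. We write the sum as a double Fourier coefficient
of an automorphic kernel whose test function lives on the big Bruhat cell.
The main observation is that, for $X,Y\ge1$, differentiating this test function
on the left or on the right does not increase its size. We may therefore use
Sobolev's inequality to trade the two Fourier coefficients for inner products
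with fixed $L^2$ functions, and what remains is an operator norm. The only deep
inputs are Langlands' spectral decomposition and the Kim--Sarnak bound. The
earlier proofs use both; as in \cite{BuII}, we need them for all $K$-types.

Each ingredient has a history. Test functions supported on the big cell were
introduced by Cogdell and Piatetski-Shapiro \cite{CPS}. Ye \cite{Ye} carried
them over to $GL(n)$, leaving open the estimation of the spectral side, and they
are used again in \cite{BuII}. Taking Fourier coefficients of a kernel is
Zagier's approach to the Kuznetsov formula, which Li follows. Thickening a
unipotent orbit by the opposite Borel subgroup is a device of Margulis (see
\cite{KM}), and Sobolev norms were applied to periods by Bernstein and Reznikov
\cite{BR}. Estimating sums over a lattice by operator norms is the method of
Gorodnik and Nevo \cite{GN}; on $SL(2)$, Grimmelt and Merikoski \cite{GM} also
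bypass the Kuznetsov formula by working with the kernel itself. Finally, the
spectral radius argument of Section~\ref{sec:Norm} is that of Cowling, Haagerup
and Howe \cite{CHH}, extended beyond tempered representations by Samei and
Wiersma \cite{SW} and Cowling \cite{Cowling}. We prove the case that we need.

\section{Background}
\label{sec:Background}

Let $G=SL(3,\R)$, $\Gamma=SL(3,\Z)$ and $K=SO(3,\R)$, with $K$ of volume one.
Let $U$ be the upper triangular unipotent group and $A$ the group of positive
diagonal matrices in $G$. We write their elements as
\[ x=\begin{pmatrix}1&x_2&x_3\\&1&x_1\\&&1\end{pmatrix},\qquad
   a(y)=(y_1^2y_2)^{-1/3}\diag(y_1y_2,\,y_1,\,1), \]
and put $dx=dx_1\,dx_2\,dx_3$ and $\psi_m(x)=e(m_1x_1+m_2x_2)$. The cube
$[0,1)^3$ is a fundamental domain for $[U]=U(\Z)\bs U(\R)$. A continuous
function $\Phi$ on $\Gamma\bs G$ has Fourier coefficients
\[ W_m\Phi(g)=\int_{[U]}\Phi(xg)\psi_m(x)\,dx. \]

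Let
\[ w_l=\begin{pmatrix}&&1\\&-1&\\1&&\end{pmatrix},\qquad
   c_1(g)=g_{31},\qquad c_2(g)=g_{21}g_{32}-g_{22}g_{31}. \]
By the Bruhat decomposition, $(x,y,x')\mapsto x\,a(y)\,w_l\,x'$ is a
diffeomorphism from $U(\R)\times(\R^+)^2\times U(\R)$ onto the open set
$\cC=\{g\in G: c_1(g)>0,\ c_2(g)>0\}$. In these coordinates
$a(y)=\diag(1/c_2,\,c_2/c_1,\,c_1)$, that is,
\begin{equation}
\label{eq:yc}
 y_1=\frac{c_2}{c_1^2},\qquad y_2=\frac{c_1}{c_2^2},\qquad
 y_1y_2=\frac1{c_1c_2}.
\end{equation}
On $\Gamma\cap\cC$ the numbers $c_1,c_2$ are positive integers. The
long-element Kloosterman sum is
\begin{equation}
\label{eq:Kloosterman}
 S_{w_l}(\psi_m,\psi_n,c)=\sum_{u\,a(y)\,w_l\,u'\,\in\,U(\Z)\bs\Gamma/U(\Z)}
 \psi_m(u)\psi_n(u'),
\end{equation}
where $y$ is determined by $c$ through \eqref{eq:yc}.

Define $p$ on $G$ through the Iwasawa decomposition by $p(x\,a(y)\,k)=y_1y_2$.
For real $\sigma$, the spherical function with Langlands parameters
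$(\sigma,0,-\sigma)$ is
\[ h_\sigma(g)=\int_Kp(kg)^{1+\sigma}\,dk. \]
It is positive and satisfies the standard identities \cite[Chapter IV]{Helgason}
\begin{equation}
\label{eq:Spherical}
 \int_Kh_\sigma(gkg')\,dk=h_\sigma(g)h_\sigma(g'),\qquad
 h_\sigma(g^{-1})=h_{-\sigma}(g)=h_\sigma(g).
\end{equation}
Being even and convex in $\sigma$, it is non-decreasing in $|\sigma|$.

We quote three theorems. Let $R$ be the representation of $G$ on
$L^2(\Gamma\bs G)$ by right translation. A unitary representation is
\emph{tempered} if it is weakly contained in the regular representation. For an
even $K$-finite function $\eta$ on the unit sphere of $\R^3$, the degenerate
Eisenstein series is
\[ E(g,\eta,s)=\sum_q\|qg\|^{-s}\,\eta\left(\frac{qg}{\|qg\|}\right),
   \qquad \Re s>3, \]
where $q$ runs over the primitive row vectors in $\Z^3$.

\begin{thm}[Langlands]
\label{thm:Langlands}
The series $E(g,\eta,s)$ continues meromorphically in $s$, locally uniformly in
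$g$, without poles on $\Re s=\frac32$. There is a $G$-invariant orthogonal
decomposition
\[ L^2(\Gamma\bs G)=\C\oplus\cE\oplus\cH_{\mathrm{ind}}\oplus\cH_{\mathrm{cusp}} \]
with the following properties.
\begin{enumerate}
\item $\cE$ is the closed span of the wave packets
 $\int_\R\omega(t)E(\cdot,\eta,\frac32+it)\,dt$ with $\omega\in C_c^\infty(\R)$.
\item $\cH_{\mathrm{ind}}$ is a direct integral of representations unitarily
 induced from parabolic subgroups. The inducing representations are unitary
 characters of the Borel subgroup, and unitary twists of the archimedean
 components of $GL(2)$ cusp forms of level one.
\item $\cH_{\mathrm{cusp}}$, the space of cusp forms, is a Hilbert direct sum of
 irreducible representations.
\end{enumerate}
\end{thm}

See \cite{Langlands} or \cite[\S7]{Arthur}, and \cite{BuEis} for an explicit
account of this case. The representation $\cH_{\mathrm{ind}}$ is tempered.
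Indeed, the inducing representations are tempered because $SL(2,\Z)$ has no
exceptional eigenvalues \cite[Chapter 11]{Iwaniec}, and unitary induction and
direct integrals preserve temperedness. We put
\[ \cH=\cH_{\mathrm{ind}}\oplus\cH_{\mathrm{cusp}},\qquad \theta=\tfrac5{14}. \]

\begin{thm}[Kim--Sarnak, Blomer--Brumley]
\label{thm:KS}
Each irreducible summand of $\cH_{\mathrm{cusp}}$ is either tempered or
infinitesimally equivalent to a representation obtained by normalized induction
from a character of the Borel subgroup of absolute value $p^\sigma$, where
$|\sigma|\le\theta$.
\end{thm}

This is \cite{KS} for spherical forms and \cite[Theorem 1]{BB} in general. The
latter bounds the real exponents in the description of a non-tempered component
as a full induced representation. Unitarity makes the list of exponents
symmetric about $0$, so on $GL(3)$ it is $(\sigma,0,-\sigma)$.

\begin{thm}[Cowling--Haagerup--Howe {\cite[Theorem 2]{CHH}}]
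\label{thm:CHH}
If $\Phi$ is a $K$-finite vector in a tempered representation $\tau$ of $G$, not
necessarily irreducible, then $\langle\tau(g)\Phi,\Phi\rangle\ll_\Phi h_0(g)$.
\end{thm}

\section{Methods}
\label{sec:Methods}

For $\phi\in C_c(G)$, the operator $R(\phi)=\int_G\phi(g)R(g)\,dg$ on
$L^2(\Gamma\bs G)$ preserves $\cH$. Its kernel is the locally finite sum
\[ \cK_\phi(g,g')=\sum_{\gamma\in\Gamma}\phi(g^{-1}\gamma g'). \]
We will evaluate in two ways the double Fourier coefficient
\[ J_{m,n}(\phi)=\int_{[U]}\int_{[U]}
   \cK_\phi(x,x')\,\psi_m(x)\,\overline{\psi_n(x')}\,dx'\,dx. \]

Fix $\alpha\in C_c^\infty(U(\R))$ with integral one. Given $f,m,n,X,Y$ as in
Theorem~\ref{thm:Main}, define $\phi_{X,Y}\in C_c^6(G)$ to be zero outside $\cC$
and
\begin{equation}
\label{eq:TestFunction}
 \phi_{X,Y}(x\,a(y)\,w_l\,x')
 =\alpha(x)\psi_m(x)\cdot y_1y_2\,f(Xy_1,Yy_2)\cdot\alpha(x')\psi_n(x').
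\end{equation}

\begin{prop}
\label{prop:Geometric}
The left side of \eqref{eq:Main} equals $J_{m,n}(\phi_{X,Y})$.
\end{prop}

For $Z\in\mathfrak{sl}(3,\R)$, put
\[ \partial^L_Z\phi(g)=\frac{d}{dt}\phi(e^{-tZ}g)\Big|_{t=0},\qquad
   \partial^R_Z\phi(g)=\frac{d}{dt}\phi(ge^{tZ})\Big|_{t=0}. \]
By a \emph{derivative of order $r$} we mean a product of $r$ such operators.
The second evaluation involves only finitely many vectors, none of which
depends on $\phi$.

\begin{prop}
\label{prop:Spectral}
There are vectors $P_{m,i},P_{n,j}\in\cH$ and derivatives $D_{ij}$ of order at
most six, $1\le i,j\le N$, such that for all $\phi\in C_c^6(G)$,
\[ J_{m,n}(\phi)=\sum_{i,j=1}^N\langle R(D_{ij}\phi)P_{n,j},\,P_{m,i}\rangle. \]
\end{prop}

Two bounds complete the argument. With $\|g\|$ the Euclidean operator norm, let
\[ \cB(T_1,T_2)=\{g\in G:\|g\|\le T_1,\ \|g^{-1}\|\le T_2\}. \]
This set is compact and bi-$K$-invariant.

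\begin{prop}
\label{prop:Derivatives}
Let $X,Y\ge1$. Then $\phi_{X,Y}$ is supported in some $\cB(T_1,T_2)$ with
$T_1T_2\ll_fXY$, and every derivative $D$ of order at most six satisfies
\[ \|D\phi_{X,Y}\|_\infty\ll_{D,f,m,n}(XY)^{-1}. \]
\end{prop}

\begin{prop}
\label{prop:Norm}
If $\phi\in C_c(G)$ is supported in $\cB(T_1,T_2)$, then the operator norm of
$R(\phi)$ on $\cH$ is $\ll(T_1T_2)^{1+\theta}\|\phi\|_\infty$, with an absolute
implied constant.
\end{prop}

We prove the two identities in Section~\ref{sec:Evaluation}, deduce the
theorems in Section~\ref{sec:Application}, and prove the two bounds in
Section~\ref{sec:Bounds}.

\section{Evaluation of the Fourier Coefficient of the Kernel}
\label{sec:Evaluation}

\subsection{The Kloosterman Sum Side}

\begin{proof}[Proof of Proposition~\ref{prop:Geometric}]
Only $\gamma\in\Gamma\cap\cC$ contribute to $J_{m,n}(\phi_{X,Y})$. The group
$U(\Z)\times U(\Z)$ acts freely on this set, because Bruhat coordinates are
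unique. After unfolding, the orbit of $\gamma=u\,a(y)\,w_l\,u'$ contributes
\begin{multline*}
 \int_{U(\R)}\int_{U(\R)}\phi_{X,Y}\big(x^{-1}u\,a(y)\,w_l\,u'x'\big)\,
 \psi_m(x)\,\overline{\psi_n(x')}\,dx'\,dx\\
 =\psi_m(u)\psi_n(u')\,y_1y_2\,f(Xy_1,Yy_2),
\end{multline*}
since the characters of $x$ and $x'$ cancel and $\alpha$ has integral one. Now
sum over the orbits and use \eqref{eq:yc} and \eqref{eq:Kloosterman}.
\end{proof}

\subsection{The Spectral Side}
We first recall why the spaces $\C$ and $\cE$ play no part.

\begin{lem}
\label{lem:Degenerate}
Let $m_1m_2\ne0$. If $\Phi$ is a constant or one of the wave packets of
Theorem~\ref{thm:Langlands}, then $W_m\Phi=0$.
\end{lem}

\begin{proof}
This is clear for constants. Let $q=(q_1,q_2,q_3)$ be primitive and let $U_q$ be
its stabilizer in $U$. This is a unipotent group defined over $\Q$, so
$U_q(\Z)\bs U_q(\R)$ is compact. Since
\[ qx=(q_1,\ q_2+q_1x_2,\ q_3+q_2x_1+q_1x_3), \]
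the group $U_q(\R)$ contains the line $(x_1,x_2,x_3)=(0,t,0)$ if $q_1=0$, and
the line $(q_1t,0,-q_2t)$ if $q_1\ne0$. In both cases $\psi_m$ is non-trivial on
$U_q(\R)$.

For $\Re s>3$, write the Eisenstein series as $\sum_q\eta_s(qg)$. The
$U(\Z)$-orbit of $q$ contributes to its Fourier coefficient the integral
\[ \int_{U_q(\Z)\bs U(\R)}\eta_s(qxg)\psi_m(x)\,dx, \]
which vanishes on integrating first over $U_q(\Z)\bs U_q(\R)$. Thus
$W_mE(\cdot,\eta,s)=0$ for $\Re s>3$, and by continuation for $\Re s=\frac32$.
Integrating against $\omega$ gives the claim.
\end{proof}

Next we express a Fourier coefficient through inner products with Poincar\'e
series. Let $B$ be the five-dimensional group of lower triangular matrices in
$G$ with positive diagonal. Fix a basis of its Lie algebra, and let
$D_1,\dots,D_N$ be the products of at most three operators $\partial^R_Z$ with
$Z$ in this basis, including the empty product. They act on functions on $B$,
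on $G$ and on $\Gamma\bs G$, and they commute with $W_m$.

\begin{lem}
\label{lem:Poincare}
For $m_1m_2\ne0$ there are compactly supported functions
$P_{m,1},\dots,P_{m,N}\in\cH$, with $P_{-m,j}=\overline{P_{m,j}}$, such that for
all $\Phi\in C^3(\Gamma\bs G)$,
\[ W_m\Phi(I)=\sum_{j=1}^N\int_{\Gamma\bs G}
   D_j\Phi(g)\,\overline{P_{m,j}(g)}\,dg. \]
\end{lem}

\begin{proof}
The map $(x,b)\mapsto xb$ is a diffeomorphism from $U(\R)\times B$ onto an open
subset of $G$, on which $dg=dx\,db$ for a right Haar measure $db$ of $B$. Let
$\Omega\subset B$ be a small coordinate ball about the identity $I$. The vector
fields of our basis form a frame on $B$, so on $\Omega$ every coordinate
derivative of order at most three is a combination of the $D_j$ with bounded
coefficients. As $3>\frac12\dim B$, Sobolev's inequality gives
\[ |F(I)|^2\ll\sum_j\int_\Omega|D_jF(b)|^2\,db,\qquad F\in C^3(B). \]
So for real $F$, the map $(D_jF)_j\mapsto F(I)$ is a bounded linear functional on
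a subspace of $L^2(\Omega,\R)^N$. By the Riesz representation theorem there are
real $\xi_j\in L^2(\Omega)$ with
\begin{equation}
\label{eq:Riesz}
 F(I)=\sum_j\int_\Omega\xi_j(b)\,D_jF(b)\,db,
\end{equation}
and this extends by linearity to complex $F\in C^3(B)$.

Put $Q_{m,j}(xb)=\overline{\psi_m(x)}\,\xi_j(b)$ for $x\in[0,1)^3$ and
$b\in\Omega$, and $Q_{m,j}=0$ elsewhere on $G$. Define
\[ P_{m,j}(g)=\sum_{\gamma\in\Gamma}Q_{m,j}(\gamma g). \]
The function $Q_{m,j}$ is square-integrable and compactly supported, so the
number of non-zero terms is bounded and $P_{m,j}$ is a compactly supported
element of $L^2(\Gamma\bs G)$. Clearly $P_{-m,j}=\overline{P_{m,j}}$. For every
continuous $\Phi$ on $\Gamma\bs G$, unfolding gives
\begin{equation}
\label{eq:Unfold}
 \int_{\Gamma\bs G}\Phi(g)\,\overline{P_{m,j}(g)}\,dg
 =\int_\Omega\xi_j(b)\,W_m\Phi(b)\,db.
\end{equation}
By Lemma~\ref{lem:Degenerate}, it follows that $P_{m,j}$ is orthogonal to
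$\C\oplus\cE$, that is, $P_{m,j}\in\cH$. Finally, apply \eqref{eq:Unfold} to
$D_j\Phi$, sum over $j$, and use \eqref{eq:Riesz} with $F=W_m\Phi|_B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Spectral}]
Applying $\partial^R_Z$ to $\cK_\phi(g,g')$ in the variable $g'$ replaces $\phi$
by $\partial^R_Z\phi$, and applying it in the variable $g$ replaces $\phi$ by
$\partial^L_Z\phi$. Hence Lemma~\ref{lem:Poincare}, used in the variable $g'$
with index $-n$, gives
\[ \int_{[U]}\cK_\phi(g,x')\,\overline{\psi_n(x')}\,dx'
 =\sum_j\int_{\Gamma\bs G}\cK_{D_j\phi}(g,g')\,P_{n,j}(g')\,dg'. \]
Since $D_j\phi\in C_c^3(G)$ and $P_{n,j}$ is integrable with compact support,
the right side is a $C^3$ function of $g$ and may be differentiated under the
integral sign. Apply Lemma~\ref{lem:Poincare} to it with index $m$. This gives
the proposition with $D_{ij}=D_i^LD_j$, where $D_i^L$ is $D_i$ with every
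$\partial^R_Z$ changed to $\partial^L_Z$.
\end{proof}

\section{Application to Sums of Kloosterman Sums}
\label{sec:Application}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Propositions~\ref{prop:Geometric} and~\ref{prop:Spectral}, the sum equals
\[ \sum_{i,j=1}^N\langle R(D_{ij}\phi_{X,Y})P_{n,j},\,P_{m,i}\rangle. \]
The vectors lie in $\cH$ and do not depend on $X$ or $Y$. By
Propositions~\ref{prop:Derivatives} and~\ref{prop:Norm}, each operator has norm
$\ll_{f,m,n}(XY)^{1+\theta}(XY)^{-1}=(XY)^{5/14}$ on $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Buttcane}]
Apply Theorem~\ref{thm:Main} with $vn$, $\pi|m_1n_2|X$ and $\pi|m_2n_1|Y$ in
place of $n$, $X$ and $Y$, and add the four estimates.
\end{proof}

Here we read the differentiability hypothesis as in \cite{Bu}, where $f$ is
integrated by parts eight times in each variable to show that its Mellin
transform is $\ll|s_1s_2|^{-8}$ on vertical lines. By Mellin inversion, that
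bound alone implies $f\in C^6$.

\section{Bounds for the Test Function and the Convolution Operators}
\label{sec:Bounds}

\subsection{The Test Function}

\begin{proof}[Proof of Proposition~\ref{prop:Derivatives}]
On the support of $\phi_{X,Y}$, the coordinates $x,x'$ are bounded,
$y_1\asymp X^{-1}$ and $y_2\asymp Y^{-1}$. Since $X,Y\ge1$, the coordinates
$y_1,y_2$ are bounded too. Hence, for $g$ in the support,
\begin{align*}
 \|g\|&\ll\|a(y)\|\ll(y_1^2y_2)^{-1/3}\ll(X^2Y)^{1/3},\\
 \|g^{-1}\|&\ll\|a(y)^{-1}\|\ll(y_1y_2^2)^{-1/3}\ll(XY^2)^{1/3}.
\end{align*}
This proves the first assertion.

We claim that on $\cC$, each $\partial^L_Z$ and each $\partial^R_Z$ is a
combination of the eight vector fields
\begin{equation}
\label{eq:Fields}
 \frac{\partial}{\partial x_i},\quad\frac{\partial}{\partial x_i'}\quad(i=1,2,3),
 \qquad y_i\frac{\partial}{\partial y_i}\quad(i=1,2),
\end{equation}
with coefficients that are \emph{polynomials} in $x,y,x'$. Let $g=x\,a\,w_l\,x'$
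with $a=a(y)$. Split $x^{-1}Zx=Z_++Z_0+Z_-$ into its strictly upper triangular,
diagonal and strictly lower triangular parts, whose entries are polynomials in
$x$. Then
\[ Zg=(xZ_+)\,a\,w_l\,x'+x\,(Z_0a)\,w_l\,x'+x\,a\,w_l\,(Z'x'),\qquad
   Z'=w_l^{-1}a^{-1}Z_-a\,w_l. \]
The matrix $Z'$ is strictly upper triangular. So the three terms come from the
tangent vectors $xZ_+$, $Z_0a$ and $Z'x'$ to the factors $U(\R)$, $A$ and
$U(\R)$. The second of these is a combination of the $y_i\,\partial/\partial y_i$
with coefficients linear in $Z_0$. The entries of $Z'$ are, up to sign, those of
$Z_-$ multiplied by $y_1$, $y_2$ or $y_1y_2$; no negative power of $y_i$ occurs.
This proves the claim for $\partial^L_Z$. For $\partial^R_Z$, split
$x'Zx'^{-1}=Z_++Z_0+Z_-$ instead. Then
\[ gZ=(xZ'')\,a\,w_l\,x'+x\,(a\,w_lZ_0w_l^{-1})\,w_l\,x'+x\,a\,w_l\,(Z_+x'), \]
where $Z''=a\,w_lZ_-w_l^{-1}a^{-1}$ is again strictly upper triangular, with the
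same factors $y_1$, $y_2$, $y_1y_2$. The claim follows.

The fields \eqref{eq:Fields} map polynomials to polynomials. Thus $D$ is a
combination of products of at most six of them, with polynomial coefficients,
and these coefficients are bounded on the support of $\phi_{X,Y}$. The middle
factor of \eqref{eq:TestFunction} is $(XY)^{-1}f_1(Xy_1,Yy_2)$, where
$f_1(y)=y_1y_2f(y)$. Since $y_i\,\partial/\partial y_i$ commutes with dilations,
each such product sends $\phi_{X,Y}$ to a function that is
$\ll_{f,m,n}(XY)^{-1}$.
\end{proof}

\subsection{The Convolution Operators}
\label{sec:Norm}

Write $\cB=\cB(T_1,T_2)$ and $M=\int_\cB h_\theta(g)\,dg$.
Proposition~\ref{prop:Norm} is the combination of the next two lemmas.

\begin{lem}
If $\phi\in C_c(G)$ is supported in $\cB$ and $|\phi|\le1$, then $R(\phi)$ has
norm at most $M$ on $\cH$.
\end{lem}

\begin{proof}
We first show that for a dense set of $\Phi\in\cH$ there is a constant $C_\Phi$
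with
\begin{equation}
\label{eq:Decay}
 |\langle R(g)\Phi,\Phi\rangle|\le C_\Phi\,h_\theta(g),\qquad g\in G.
\end{equation}
If $\Phi$ is $K$-finite and lies in $\cH_{\mathrm{ind}}$ or in a tempered summand
of $\cH_{\mathrm{cusp}}$, this follows from Theorem~\ref{thm:CHH} and
$h_0\le h_\theta$. Suppose that $\Phi$ is $K$-finite and lies in a non-tempered
summand. Infinitesimally equivalent representations have the same $K$-finite
matrix coefficients, so by Theorem~\ref{thm:KS},
\[ \langle R(g)\Phi,\Phi\rangle=\int_KF(kg)F'(k)\,dk, \]
where $F$ is a $K$-finite function in the induced representation and $F'$ is a
$K$-finite function on $K$. Both are bounded on $K$, so $F\ll p^{1+\sigma}$ on
$G$, and the integral is $\ll_\Phi h_\sigma(g)\le h_\theta(g)$. The summands are
invariant and mutually orthogonal, so \eqref{eq:Decay} holds for finite sums of
these vectors, and such sums are dense in $\cH$.

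We know nothing about $C_\Phi$, but taking high powers removes it. By
\eqref{eq:Spherical} and the bi-$K$-invariance of $\cB$,
\[ \int_\cB h_\theta(gg')\,dg'=\int_\cB h_\theta(gg'^{-1})\,dg'=M\,h_\theta(g). \]
Let $\Phi$ be a unit vector satisfying \eqref{eq:Decay}, and let
$\Lambda=R(\phi)^*R(\phi)$. For every integer $r\ge1$,
\[ \langle\Lambda^r\Phi,\Phi\rangle\le C_\Phi\int_{\cB^{2r}}
   h_\theta(g_1^{-1}g_2\cdots g_{2r-1}^{-1}g_{2r})\,dg_1\cdots dg_{2r}
   =C_\Phi M^{2r}. \]
Jensen's inequality for the spectral measure of the positive operator $\Lambda$
gives
\[ \|R(\phi)\Phi\|^{2r}=\langle\Lambda\Phi,\Phi\rangle^r
   \le\langle\Lambda^r\Phi,\Phi\rangle\le C_\Phi M^{2r}. \]
Letting $r\to\infty$, we obtain $\|R(\phi)\Phi\|\le M$. The lemma follows by
density.
\end{proof}

\begin{lem}
We have $M\ll(T_1T_2)^{1+\theta}$.
\end{lem}

\begin{proof}
Since $\cB$ is left $K$-invariant, $M=\int_\cB p(g)^{1+\theta}\,dg$. Write $g=zk$
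with $k\in K$ and
\[ z=x\,a(y)=\begin{pmatrix}a_1&z_2&z_3\\&a_2&z_1\\&&a_3\end{pmatrix},\qquad
 z^{-1}=\begin{pmatrix}1/a_1&-a_3z_2&z_1z_2-a_2z_3\\&1/a_2&-a_1z_1\\&&1/a_3
 \end{pmatrix}, \]
so that $p(g)=a_1/a_3$. Up to a constant, Haar measure is
$p^{-2}\,dx\,\frac{da_1}{a_1}\frac{da_3}{a_3}\,dk$, and
$dz_1\,dz_2\,dz_3=a_2a_3^2\,dx=p^{-1}dx$. Therefore
\[ M\ll\int_{z\in\cB}\left(\frac{a_1}{a_3}\right)^\theta
   dz_1\,dz_2\,dz_3\,\frac{da_1}{a_1}\frac{da_3}{a_3}. \]
The entries of a matrix are bounded by its norm, so $z\in\cB$ implies
\[ a_1,\ |z_2|,\ |z_3|\le T_1,\qquad
   1/a_3,\ |a_1z_1|,\ |z_1z_2-a_2z_3|\le T_2. \]
With the other variables fixed, $z_2$ lies in an interval of length at most
$2\min(T_1,T_2/|z_1|)$. For fixed $a_1\le T_1$ and $a_3$, the admissible
$(z_1,z_2,z_3)$ thus have volume at most
\[ 2T_1\int_{|z_1|\le T_2/a_1}2\min\left(T_1,\frac{T_2}{|z_1|}\right)dz_1
   =8T_1T_2\left(1+\log\frac{T_1}{a_1}\right). \]
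We conclude that
\[ M\ll T_1T_2\int_0^{T_1}a_1^\theta\left(1+\log\frac{T_1}{a_1}\right)
   \frac{da_1}{a_1}\int_{1/T_2}^\infty a_3^{-\theta}\,\frac{da_3}{a_3}
   =\frac{1+\theta}{\theta^3}\,(T_1T_2)^{1+\theta}. \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arthur} J. Arthur, \emph{An introduction to the trace formula},
Harmonic analysis, the trace formula, and Shimura varieties, Clay Math. Proc. 4,
Amer. Math. Soc., 2005, 1--263.

\bibitem{BR} J. Bernstein and A. Reznikov, \emph{Sobolev norms of automorphic
functionals}, Int. Math. Res. Not. 2002, no. 40, 2155--2174.

\bibitem{BB} V. Blomer and F. Brumley, \emph{On the Ramanujan conjecture over
number fields}, Ann. of Math. (2) 174 (2011), 581--605.

\bibitem{BFG} D. Bump, S. Friedberg and D. Goldfeld, \emph{Poincar\'e series and
Kloosterman sums for $SL(3,\Z)$}, Acta Arith. 50 (1988), 31--89.

\bibitem{Bu} J. Buttcane, \emph{On sums of $SL(3,\Z)$ Kloosterman sums},
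Ramanujan J. 32 (2013), 371--419; arXiv:1109.4661.

\bibitem{BuEis} J. Buttcane, \emph{Higher weight on $GL(3)$, I: The Eisenstein
series}, Forum Math. 30 (2018), 681--722.

\bibitem{BuI} J. Buttcane, \emph{The arithmetic Kuznetsov formula on $GL(3)$, I:
The Whittaker case}, Rev. Mat. Iberoam.; arXiv:1708.09685.

\bibitem{BuII} J. Buttcane, \emph{The arithmetic Kuznetsov formula on $GL(3)$,
II: The general case}, Algebra Number Theory 16 (2022), 567--646;
arXiv:1909.09232 (whose numbering we use).

\bibitem{CPS} J. Cogdell and I. Piatetski-Shapiro, \emph{The arithmetic and
spectral analysis of Poincar\'e series}, Academic Press, 1990.

\bibitem{Cowling} M. Cowling, \emph{Decay estimates for matrix coefficients of
unitary representations of semisimple Lie groups}, arXiv:2203.13989.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

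\bibitem{Goldfeld} D. Goldfeld, \emph{Automorphic forms and $L$-functions for
the group $GL(n,\R)$}, Cambridge Univ. Press, 2006.

\bibitem{GN} A. Gorodnik and A. Nevo, \emph{Counting lattice points}, J. Reine
Angew. Math. 663 (2012), 127--176.

\bibitem{GM} L. Grimmelt and J. Merikoski, \emph{Twisted correlations of the
divisor function via discrete averages of $SL_2(\R)$ Poincar\'e series},
preprint, 2024.

\bibitem{Helgason} S. Helgason, \emph{Groups and geometric analysis}, Academic
Press, 1984.

\bibitem{Iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms},
2nd ed., Amer. Math. Soc., 2002.

\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan
and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003),
139--183.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Bounded orbits of
nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2,
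171 (1996), 141--172.

\bibitem{Kuz} N. V. Kuznetsov, \emph{The Petersson conjecture for cusp forms of
weight zero and the Linnik conjecture. Sums of Kloosterman sums}, Mat. Sb.
111(153) (1980), 334--383.

\bibitem{Langlands} R. P. Langlands, \emph{On the functional equations satisfied
by Eisenstein series}, Lecture Notes in Math. 544, Springer, 1976.

\bibitem{Linnik} Yu. V. Linnik, \emph{Additive problems and eigenvalues of the
modular operators}, Proc. Internat. Congr. Math. (Stockholm, 1962), 270--284.

\bibitem{SW} E. Samei and M. Wiersma, \emph{Exotic $C^*$-algebras of geometric
groups}, preprint, 2018.

\bibitem{Stevens} G. Stevens, \emph{Poincar\'e series on $GL(r)$ and Kloostermann
sums}, Math. Ann. 277 (1987), 25--51.

\bibitem{Ye} Y. Ye, \emph{A Kuznetsov formula for Kloosterman sums on $GL_n$},
Ramanujan J. 4 (2000), 385--395.

\end{thebibliography}

\end{document}
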